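\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\Cc{{\mathcal C}}
\def\D{{\mathcal D}}\def\E{{\mathcal E}}\def\F{{\mathcal F}}
\def\G{{\mathcal G}}\def\Hh{{\mathcal H}}\def\J{{\mathcal J}}
\def\M{{\mathcal M}}\def\N{{\mathcal N}}\def\Oo{{\mathcal O}}
\def\R{{\mathcal R}}\def\Sy{{\mathcal S}}\def\Z{{\mathcal Z}}
\def\hs{{\mathfrak H}}\def\C{{\mathbb C}}\def\K{{\mathbb K}}
\def\of{\Oo_\F}\def\rf{\R_\F}\def\HS{\{\F,\G\}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\def\csp{\overline{\rm span}\,}

\title{\bf Superselection structures which survive constraining.}
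\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what becomes of a Doplicher--Roberts superselection structure when
gauge invariant Dirac constraints are imposed. We replace the sufficient
condition of Baumg\"artel and Grundling for its survival by a necessary and
sufficient one. We then solve the inverse problem: if the field algebra is
separable and exact, and the observables are simple with trivial relative
commutant, then the constrained field algebras are precisely all separable
unital exact C*-algebras, with all actions of the gauge group. In particular,
minimality and regularity can be lost. Finally, we show that their model of QED
is minimal and regular, and that it remains minimal after constraining.
\end{abstract}

\section{Introduction}

In a gauge theory the global symmetries label superselection sectors, whereas
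the local ones must be removed by constraints. The first structure is described
by a Hilbert system $\HS$ with observable algebra $\A$ (cf.~\cite{DR}). The
second is described by the T--procedure \cite{GH}, which turns $\A\subset\F$
and a constraint set $\Cc\subset\A$ into physical algebras $\R\subset\rf$.

Baumg\"artel and Grundling proved that $\rf$ is a Hilbert extension of $\R$
provided the constraints are equivalent to their images under the canonical
endomorphisms \cite[Theorem 4.17]{BG}. They left open whether the minimality
condition $\A'\cap\F=Z(\A)$ survives, and whether their model of QED is minimal
and regular.

We give the exact condition for survival, for any Hilbert system and any
first--class $\Cc\subset\A$ (Theorem~\ref{crit}). It allows some charges to be
confined. Our main result, Theorem~\ref{range}, shows that a single constraint
can turn any separable minimal Hilbert system with simple infinite--dimensional
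$\A$ into \emph{any} action of $\G$ on \emph{any} separable unital exact
C*-algebra. If $\F$ is exact, nothing else can occur. The theorem also covers
nontrivial centres, under a condition on the vacuum. It answers the minimality
question negatively for every nontrivial metrizable $\G$, even for simple $\A$
and $\R$ and under the hypothesis of \cite{BG}.

The closest earlier results come from the structure theory of C*-algebras.
Bratteli, Elliott and Kishimoto \cite{BEK} realized product type actions on UHF
algebras as subquotients of quasi-product actions, and Izumi \cite{Iz} proved
that minimal actions with simple fixed point algebra are quasi-product. Without
a group, Kirchberg \cite{Ki2} realized every separable nuclear operator system
as a compression of the CAR algebra. In our language this makes each separable
unital nuclear algebra a physical algebra, and each exact one a
\emph{subalgebra} of a physical algebra. To our knowledge, obtaining the exact
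algebra itself is new even for the trivial group.

Sects.~2 and 3 collect what we need on superselection and on constraints. The
results are stated in Sect.~4 and the QED model is treated in Sect.~5. The
longer proofs are in Sect.~6.

\section{Fundamentals of Hilbert systems}

Let $\G$ be a compact group. A {\bf $\G$--algebra} is a unital C*-algebra with
a pointwise norm-continuous action of $\G$, not necessarily faithful.
Isomorphisms of $\G$--algebras are equivariant. We write $\Pi_\gamma$ for the
spectral projection of $\gamma\in\widehat\G$. For the trivial class $\iota$,
this is the faithful conditional expectation onto the fixed point algebra.

An {\bf algebraic Hilbert space} $\Hh$ is the span of elements
$\Phi_1,\dots,\Phi_d$ with $\Phi_i^*\Phi_j=\delta_{ij}1$ and
$\sum_j\Phi_j\Phi_j^*=1$. A $\G$--algebra $\F$ with fixed point algebra $\A$ is
a {\bf Hilbert system}, or a {\bf Hilbert extension} of $\A$, if each
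$\gamma\in\widehat\G$ is carried by an invariant algebraic Hilbert space
$\Hh_\gamma\subset\F$. An invariant $\Hh$ defines the {\bf canonical
endomorphism} $\rho_\Hh(a)=\sum_j\Phi_ja\Phi_j^*$ of $\A$, and
$\Phi_ja=\rho_\Hh(a)\Phi_j$. Put $\rho_\gamma:=\rho_{\Hh_\gamma}$.

The system is {\bf minimal} if $\A'\cap\F=Z(\A)$. It is {\bf regular} if one can
assign to each canonical endomorphism $\sigma$ an invariant $\Hh_\sigma$
inducing it, so that $\Hh_{\sigma\tau}=\Hh_\sigma\Hh_\tau$. This is automatic
if $\A'\cap\F=\C1$ \cite[Sect.~2.5]{BG}. It has {\bf Property B} if $\A$
contains isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$.

We use the following known results.

\begin{teo}\label{known}
\begin{itemize}
\item[(i)] {\rm\cite[Theorem 1.1 and Sect.~2.4]{Iz}} If $\G$ acts faithfully on
a separable $\G$--algebra $\B$, the fixed point algebra $\B^\G$ is simple, and
$(\B^\G)'\cap\B=\C1$, then $\B$ has an invariant pure state.
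\item[(ii)] {\rm\cite{Mu}, \cite[Sect.~2.4]{Iz}} Each metrizable $\G$ has a
separable nuclear minimal Hilbert system with Property B and simple fixed point
algebra.
\item[(iii)] {\rm\cite{Ki2,KP}} Every separable unital exact C*-algebra embeds
unitally in the Cuntz algebra $O_2$. Exactness passes to subalgebras and
quotients.
\end{itemize}
\end{teo}

In (ii) one can take $O_2\otimes O_\infty^{\otimes\infty}$, where $\G$ acts
quasi-freely on each $O_\infty$ by an infinite multiple of the regular
representation. Note that the group of a separable Hilbert system is
metrizable. We write ucp for ``unital completely positive'', and refer to
\cite{BO} for standard facts on such maps.

\section{Kinematics of the T--procedure}

We recall the procedure in the form given in \cite[Sect.~3]{BG}. Let $\B$ be a
unital C*-algebra and $\Cc=\Cc^*\subset\B$. The {\bf Dirac projection} of $\Cc$
is the largest projection $q\in\B^{**}$ with $\Cc q=0$. The set $\Cc$ is {\bf
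first class} if $q\ne0$, and the {\bf Dirac states} are those with
$\omega(q)=1$. We write $\Cc_1\sim\Cc_2$ if the Dirac projections agree. Put
\[
\N:=\csp(\B\Cc)=\{b\in\B\mid bq=0\},\qquad \D:=\N\cap\N^*,\qquad
\Oo:=\B\cap\{q\}'.
\]
The physical algebra is $\R:=\Oo/\D$, which we identify with $q\Oo$. Every
closed left ideal is of the form $\N$, and an increasing approximate unit of
$\D$ converges strongly to $1-q$. The spaces $\B q$ and $q\B q$ are norm
closed, and the kernel of $b\mapsto qbq$ is $\N+\N^*$ (cf.~\cite{APT,Br}).

For a selfadjoint element $x$ of a concrete operator system $\Sy$ put
\[
Q(x):=\{y\in\Sy\mid y\ge x^2\}
=\Big\{y\in\Sy\;\Big|\;\begin{pmatrix}1&x\\x&y\end{pmatrix}\ge0\Big\}.
\]
This set depends only on the matrix order of $\Sy$. The next lemma recovers
$\R$ from the operator system $q\B q$. It is a variant of Kirchberg's
description of normalizer algebras \cite{Ki1}; see also \cite{Br}.

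\begin{lem}\label{least}
A selfadjoint $x\in q\B q$ lies in $\R$ iff $Q(x)$ has a least element. That
element is then $x^2$.
\end{lem}
\begin{proof}
If $x\in\R$, then $x^2\in q\B q$ is least in $Q(x)$. Conversely let $y$ be
least, write $x=qaq$ with $a=a^*\in\B$, and let $(e_\lambda)$ be an increasing
approximate unit of $\D$. The elements $y_\lambda:=qa(1-e_\lambda)aq\in Q(x)$
decrease strongly to $x^2$, so $y=x^2$. By Dini's theorem on the compact set of
Dirac states, $\|y_\lambda-y\|\to0$. Since
\[
\|(1-e_\lambda)aq-x\|^2=\|(1-q-e_\lambda)aq\|^2\le\|y_\lambda-y\|,
\]
we get $x=bq$ for some $b\in\B$. Then also $x=qb^*$, so $q(b-b^*)q=0$ and
$b-b^*=n+m^*$ with $n,m\in\N$. The element $o:=b-n=b^*+m^*$ satisfies
$oq=x=qo$.
\end{proof}

\section{Superselection after constraining}

Let $\HS$ be a Hilbert extension of $\A$ and let $\Cc\subset\A$ be first class.
Its Dirac projection $q$ is the same in $\A^{**}$ and in $\F^{**}$, and is
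$\G$--invariant. The T--procedure gives $\D,\Oo,\R$ for $\A$, and
$\D_\F,\of,\rf$ for $\F$. Then $\rf$ is a $\G$--algebra. Let $\G_0$ be the
kernel of the action on $\rf$.

\subsection{The exact compatibility condition.}

A canonical endomorphism $\sigma$ extends normally to $\A^{**}$, and
$\sigma(q)$ is the Dirac projection of $\sigma(\Cc)$. Put
\begin{align*}
W_\sigma&:=\{a\in\A\mid \Cc a\subset\csp(\A\sigma(\Cc)),\;\;
a\sigma(\Cc)\subset\csp(\Cc\A)\}\\
&\phantom{:}=\{a\in\A\mid a\sigma(q)=qa\},\qquad\qquad X_\sigma:=qW_\sigma .
\end{align*}
The two descriptions agree because the two inclusions say that
$(1-q)a\sigma(q)=0$ and $qa(1-\sigma(q))=0$.

\begin{defi}
We call $\sigma$ {\bf confined} if $X_\sigma=\{0\}$. We call it {\bf
compatible} if there is an $a\in W_\sigma$ with
\[
aa^*-1\in\csp(\A\Cc),\qquad a^*a-1\in\csp(\A\sigma(\Cc)),
\]
i.e.\ if there is a $v\in X_\sigma$ with $vv^*=q$ and $v^*v=\sigma(q)$.
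\end{defi}

Both conditions are internal to $\A$.

\begin{teo}\label{crit}
For any Hilbert system and any first--class $\Cc\subset\A$ we have:
\begin{itemize}
\item[(i)] $\Pi_\gamma\rf={\rm span}(X_{\rho_\gamma}\Hh_\gamma)$, and the fixed
point algebra of $\rf$ is $\R$.
\item[(ii)] $\rf$ contains an invariant algebraic Hilbert space carrying the
same representation as $\Hh$ iff $\rho_\Hh$ is compatible.
\item[(iii)] $\{\rf,\G/\G_0\}$ is a Hilbert extension of $\R$ iff each
$\rho_\gamma$ is either confined or compatible.
\item[(iv)] $\R'\cap\rf=Z(\R)$ iff for each $\gamma\ne\iota$ the only
$v\in X_{\rho_\gamma}$ with $ov=v\rho_\gamma(o)$ for all $o\in\Oo$ is $v=0$.
\end{itemize}
\end{teo}

\begin{rem}
(i) Theorem 4.17 of \cite{BG} assumes $\D\sim\rho_\gamma(\D)$ for all $\gamma$
which are trivial on the kernel $\mathcal K$ of the action on $\of$. These
$\rho_\gamma$ are compatible with $a=1$, and the others are confined. So that
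theorem is a special case of part (iii).

(ii) If $\A$ is simple and $\D\ne0$, then
$\D\A\rho_\gamma(\D)\Hh_\gamma=\D\A\Hh_\gamma\D$ is a nonzero subset of $\D_\F$
for each $\gamma$. Hence $\mathcal K$ is trivial, and the hypothesis of
\cite{BG} excludes confinement altogether.

(iii) If $\A$ has Property B, part (ii) with $\Hh={\rm span}\{s_1,s_2\}$ is an
exact criterion for $\R$ to have it. No E--constraint condition
(cf.~\cite[Proposition 4.19]{BG}) is needed.
\end{rem}

Often a compatible sector has a representative which preserves the constraints.
This gives a converse to the theorem of \cite{BG}, sector by sector.

\begin{teo}\label{lift}
Assume that $ss^*\in\D$ for some isometry $s\in\A$. (This holds for all
$\D\ne0$ if $\A$ is simple and purely infinite.) Then $\sigma$ is compatible
iff $\D\sim(\Ad u\circ\sigma)(\D)$ for some unitary $u\in\A$.
\end{teo}

\subsection{Minimality and invariant states.}

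For simple $\R$, minimality can be read off from the states.

\begin{pro}\label{states}
Let $Z(\R)=\C q$. Then $\R'\cap\rf=\C q$ holds in each of these cases:
\begin{itemize}
\item[(i)] $\rf$ has an invariant pure state;
\item[(ii)] $q\A q=\R$, and $\F$ has an invariant pure Dirac state.
\end{itemize}
If $\F$ is separable and $\R$ is simple, then (i) is also necessary.
\end{pro}
\begin{proof}
Let $\omega$ be the given state. Note that $\Pi_\iota$ maps $\R'\cap\rf$ into
$\C q$. Take $0\le z\in\R'\cap\rf$ with $\Pi_\iota z=q$, and put
$\omega':=\omega(z^{1/2}\cdot z^{1/2})$. For $r\in\R$ we have
$\omega'(r)=\omega(zr)=\omega(r)$. So in both cases $\omega'$ and $\omega$ agree
on all invariant elements, i.e.\ $\int\omega'\circ g\,dg=\omega$. Purity gives
$\omega'=\omega$. Hence $\omega(z^2)=\omega(z)=1$, so $\Pi_\iota((z-q)^2)=0$
and $z=q$. Necessity is Theorem~\ref{known}(i) for $\G/\G_0$.
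\end{proof}

\subsection{The inverse problem.}

We now ask which $\G$--algebras occur as $\rf$ for a given Hilbert system.

\begin{defi}
Let $\omega$ be an invariant pure state of $\F$, with covariant GNS
representation $(\pi,U,\hs,\Omega)$. Let $\pi_0$ be the representation of $\A$
on the space $\hs^\G$ of invariant vectors. We call $\omega$ an {\bf essential
vacuum} if $\pi(a)=0$ for all $a\in\A$ such that $\pi_0(a)$ is compact.
\end{defi}

This puts no restriction on the centre of $\A$. If $\A$ is simple and
infinite--dimensional, every invariant pure state is an essential vacuum.

\begin{teo}\label{range}
For a Hilbert system $\HS$ with $\F$ separable, consider the statements:
\begin{itemize}
\item[(a)] $\F$ has an essential vacuum.
\item[(b)] For each separable nuclear $\G$--algebra $\B$ there is a
first--class $\Cc\subset\A$ with $q\F q=\rf\cong\B$.
\item[(c)] For each separable exact $\G$--algebra $\B$ there is a first--class
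$\Cc\subset\A$ with $\rf\cong\B$.
\end{itemize}
Then we have:
\begin{itemize}
\item[(i)] (a) and (b) are equivalent, and they imply (c).
\item[(ii)] If $\A$ is simple and infinite--dimensional, each of (a), (b), (c)
is equivalent to minimality of $\HS$.
\item[(iii)] If $\F$ is exact, every $\rf$ is separable and exact, so the list
in (c) is complete.
\item[(iv)] In (b) and (c) one can take $\Cc$ to consist of one positive
element. If Property B holds, one can also arrange the hypothesis of
Theorem~\ref{lift}.
\end{itemize}
\end{teo}

\begin{rem}
In (ii), simplicity cannot be weakened to $Z(\A)=\C1$. Represent $O_2$ on
$\ell^2$, let $\K$ be the compact operators, and put
$\A:=\{(x+k_1,x+k_2)\mid x\in O_2,\ k_i\in\K\}$. Let $\F$ be the crossed product
by the flip $\rho$, with the dual action. We have $Z(\A)=\C1$, and testing
$ay=y\rho(a)$ on $a=(k,0)$ gives $y=0$. Hence $\A'\cap\F=\C1$.

The ideal $\J\subset\F$ generated by $\K\oplus\K$ is isomorphic to $\K$, so
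$q\J q\subset\J$ is an ideal of $\rf$ consisting of compact operators. If it
vanishes, then the flip unitary, which is central modulo $\J$, gives a
noninvariant element of $\rf$. So $O_2$ with the trivial action does not occur.
\end{rem}

We do not determine the full list for a fixed nonexact $\F$. If $\F$ may vary,
however, there is no restriction at all.

\begin{pro}\label{all}
Let $\G$ be metrizable. Every $\G$--algebra is isomorphic to $\rf$ for some
constrained Hilbert system with Property B and $\A'\cap\F=\C1$.
\end{pro}

\subsection{Structures which can be lost.}

\begin{cor}\label{lost}
Let $\HS$ be any separable minimal Hilbert system with Property B and simple
$\A$ (so it is regular). Each of the following occurs for some first--class
$\Cc\subset\A$ with $\R$ simple:
\begin{itemize}
\item[(i)] $\G_0$ is any prescribed closed normal subgroup, and
$\{\rf,\G/\G_0\}$ is a minimal Hilbert system.
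\item[(ii)] $\{\rf,\G\}$ is a Hilbert system with $\R\cong O_2$ and
$\R'\cap\rf\cong C(\G)$.
\item[(iii)] For $\G=\mathbb T$: $\{\rf,\G\}$ is a Hilbert system which is not
regular.
\end{itemize}
In (ii) and (iii) one can also have $\D\sim\rho_\gamma(\D)$ for all $\gamma$,
for a suitable choice of the $\Hh_\gamma$.
\end{cor}
\begin{proof}
By Theorems~\ref{range}, \ref{crit}(ii) and \ref{lift}, it suffices to exhibit
suitable $\G$--algebras $\B$. For (i), apply Theorem~\ref{known}(ii) to the
quotient group.

For (ii), take $\B=C(\G,O_2)$ with left translation. Let $(u_{ij})$ be a
$d$--dimensional unitary representation, and let $t_1,\dots,t_d$ be an
orthonormal basis of an algebraic Hilbert space in $O_2$. The functions
$\Phi_j(g):=\sum_it_iu_{ij}(g^{-1})$ span an algebraic Hilbert space carrying
$u$. The fixed points are the constants, and their commutant is $C(\G)$.

For (iii), take $\B={\rm CAR}\rtimes_\theta\mathbb Z$ with the dual action,
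where $\theta$ is the parity automorphism, which is outer and of order two.
Since $\B$ has a trace, its algebraic Hilbert spaces are one--dimensional.
Regularity would give $\Hh_{\rm id}\Hh_{\rm id}=\Hh_{\rm id}=
\Hh_\theta\Hh_\theta$. Then $\Hh_\theta$ has charge zero, so $\theta$ is inner,
which is false.
\end{proof}

Part (iii) shows that the regularity statement \cite[Proposition 4.18]{BG}
needs a further hypothesis, such as $\R'\cap\rf=\C q$. The point is that
distinct endomorphisms of $\A$ may induce the same endomorphism of $\R$.

\section{Example}

We recall the model of \cite[Sect.~5.2]{BG}. Let $S$ be the real Schwartz space
of $\mathbb R^4$ with a possibly degenerate symplectic form $B$, and let
$L:S\to\ker B$ be linear. Let $\E$ be the unital full free product of
${\rm CAR}:={\rm CAR}(L^2(\mathbb R^4))$ and the Weyl algebra
${\rm CCR}:={\rm CCR}(S,B)$, whose generators are denoted by $\delta_h$.

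For $f\in S+\mathbb R$ let $\gamma_f$ be the automorphism of $\E$ which fixes
${\rm CCR}$ pointwise and maps $a(h)$ to $a(e^{-if}h)$. These form a discrete
group $\Gamma\cong S\times\mathbb T_d$. Put $\A:=\E\rtimes\Gamma$, with
implementing unitaries $U_f$. The constraints are $V_f-1$, where
$V_f:=\delta_{-Lf}U_f$ and $f\in S$. They are first class by \cite{BG}. Define
$\rho_k\in{\rm Aut}\,\A$, $k\in\mathbb Z$, by
\[
\rho_k|_\E={\rm id},\qquad \rho_k(U_f)=U_f\quad(f\in S),\qquad
\rho_k(U_t)=e^{ikt}U_t\quad(t\in\mathbb R).
\]
The Hilbert system is $\F:=\A\rtimes_\rho\mathbb Z$ with the dual action of
$\mathbb T$.

\begin{teo}\label{qed}
For this model we have:
\begin{itemize}
\item[(i)] $\A'\cap\F=\C1$, so the system is minimal and regular.
\item[(ii)] $\{\rf,\mathbb T\}$ is a minimal Hilbert extension of $\R$.
\item[(iii)] If $L\ne0$, then $\R\cong{\rm CCR}\otimes C^*(\mathbb T_d)$.
\end{itemize}
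\end{teo}

Thus for $L\ne0$ the boson field and the total charge generate all the physical
observables of the model.

\section{Proofs}

\subsection*{Proof of Theorem~\ref{crit}}

Let $\sigma=\rho_\Hh$, and let $(\Phi_j)$ be an orthonormal basis of $\Hh$ with
$g(\Phi_j)=\sum_i\Phi_iu_{ij}(g)$. Call any tuple with this transformation law
a multiplet. We claim that $v\mapsto(v\Phi_j)$ is a bijection from $X_\sigma$
onto the multiplets in $\rf$.

If $a\in W_\sigma$, then $a\Phi_jq=a\sigma(q)\Phi_j=qa\Phi_j$, so $(qa\Phi_j)$ is
a multiplet in $\rf$. Conversely, lift a multiplet $(\psi_j)$ in $\rf$ to
elements $\Psi_j'\in\of$. Then
$\Psi_j:=\sum_i\int g(\Psi_i')u_{ij}(g^{-1})\,dg$ is a multiplet in $\of$ which
still lifts it. The element $a:=\sum_j\Psi_j\Phi_j^*$ is invariant, and
satisfies $qa=a\sigma(q)$ and $qa\Phi_j=\psi_j$. Injectivity follows from
$v=\sum_j(v\Phi_j)\Phi_j^*$.

{\bf (i)} This follows from the claim, since a spectral subspace is spanned by
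its multiplets and $W_{\rm id}=\Oo$.

{\bf (ii)} For $\psi_j=v\Phi_j$ we have $\sum_j\psi_j\psi_j^*=vv^*$. Moreover
$\psi_i^*\psi_j=\delta_{ij}q$ holds for all $i,j$ iff $v^*v=\sigma(q)$.

{\bf (iii)} Let $\Sigma$ be the set of $\gamma$ with $\Pi_\gamma\rf\ne0$. By (i)
these are the unconfined classes, and their joint kernel is $\G_0$. If $\rf$ is
a Hilbert system for $\G/\G_0$, they are all compatible by (ii).

Conversely, assume they are all compatible. Products of the resulting Hilbert
spaces carry the tensor product representations, so $\Sigma$ contains the
irreducible components of $\gamma\otimes\gamma'$ for $\gamma,\gamma'\in\Sigma$.
Taking adjoints shows that $\Sigma$ is closed under conjugation. By the
Stone--Weierstrass and Peter--Weyl theorems, $\Sigma=\widehat{\G/\G_0}$. Now
apply (ii).

{\bf (iv)} The algebra $\R'\cap\rf$ is invariant with fixed point algebra
$Z(\R)$. So it equals $Z(\R)$ iff it contains no nonzero multiplet of a type
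$\gamma\ne\iota$. Finally, $o\in\Oo$ commutes with all $v\Phi_j$ iff
$ov=v\rho_\gamma(o)$. \qed

\subsection*{Proof of Theorem~\ref{lift}}

The stated equivalence of constraints means $u\sigma(q)u^*=q$. If it holds,
then $a=u$ shows that $\sigma$ is compatible.

Conversely, let $v=qa=a\sigma(q)$ satisfy $vv^*=q$ and $v^*v=\sigma(q)$. Then
$a^*a\sigma(q)=\sigma(q)$. Multiplying $a$ on the right by
$\max(1,a^*a)^{-1/2}$, we may assume $\|a\|\le1$. Put $t:=\sigma(s)$, $e:=ss^*$
and $f:=tt^*$. As $eq=0=f\sigma(q)$, we may also assume $a=(1-e)a(1-f)$. Define
\[
u:=a+(1-e-aa^*)^{1/2}t^*+s(1-f-a^*a)^{1/2}-sa^*t^*+sts^*t^* .
\]
The first four terms are the Halmos dilation of $a$. They form a partial
isometry with initial projection $(1-f)+t(1-e)t^*=1-tet^*$ and final projection
$(1-e)+s(1-f)s^*=1-sfs^*$. The last term is a partial isometry from $tet^*$ to
$sfs^*$. Hence $u$ is unitary. Since $t^*\sigma(q)=0$ and
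$(1-f-a^*a)\sigma(q)=0$, we get $u\sigma(q)=v$. Thus $u\sigma(q)u^*=q$. \qed

\subsection*{Proof of Theorem~\ref{range}}

We first realize a large class of operator systems as $q\F q$. We then
construct one in this class from which Lemma~\ref{least} extracts a given exact
algebra. Below, $V$ denotes a finite--dimensional unitary $\G$--module, and
$\End V$ carries the adjoint action. Maps are applied to matrices entrywise.

\medskip\noindent STEP 1. Equivariant approximation.

A $\G$--operator system is a complete operator system $\Sy$ with a pointwise
norm-continuous action by unital complete order automorphisms. Call it {\bf
approximable} if ${\rm id}_\Sy$ is a pointwise norm limit of maps $\tau\alpha$,
with $\alpha:\Sy\to\End V$ and $\tau:\End V\to\Sy$ equivariant and ucp. The
first part of the next lemma is known (cf.~\cite[Sect.~5]{Iz}).

\begin{lem}\label{cpap}
A nuclear $\G$--algebra $\M$ is approximable. So is a $\G$--operator system
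which is the closure of an increasing union of approximable invariant
subsystems.
\end{lem}
\begin{proof}
Given a finite $X\subset\M$, choose ucp maps $\alpha_0:\M\to M_k$ and
$\tau_0:M_k\to\M$ with $\tau_0\alpha_0$ within $\eps$ of the identity on the
compact set $\G X$. Let $\lambda$ be the left regular representation, and let
$\xi$ be a unit vector in a finite--dimensional invariant subspace
$V_0\subset L^2(\G)$. Put $V:=V_0\otimes\C^k$, and let $\alpha(x)$ be the
compression to $V$ of multiplication by $g\mapsto\alpha_0(g^{-1}x)$. With
$w_g\eta:=\lambda_g\xi\otimes\eta$, put
$\tau(m):=\int g\big(\tau_0(w_g^*mw_g)\big)\,dg$. Both maps are equivariant and
ucp, and
\[
\tau\alpha(x)=\iint|\xi(h)|^2\,g\big(\tau_0\alpha_0(h^{-1}g^{-1}x)\big)\,dh\,dg.
\]
By Peter--Weyl we can choose $|\xi|^2$ so concentrated near the unit that this
is within $2\eps$ of $x$ for all $x\in X$.

For the second claim, extend $\alpha$ from a subsystem by Arveson's theorem and
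average the extension over $\G$.
\end{proof}

\noindent STEP 2. Realizing operator systems.

In this step assume (a), and let $(\pi,U,\hs)$ belong to an essential vacuum
$\omega$. For an isometry $v:V\to\hs$ put $\sigma_v:=v^*\pi(\cdot)v$ and
$\N_v:=\{y\in\F\mid\pi(y)v=0\}$.

\begin{lem}\label{glimm}
Every equivariant ucp map $\sigma:\F\to\End V$ which vanishes on $\ker\pi$ is a
pointwise limit of maps $\sigma_v$ with $v$ an equivariant isometry.
\end{lem}
\begin{proof}
Decompose $V$ into $\ell$ irreducible summands with orthonormal bases
$(e_{rj})_j$, $r=1,\dots,\ell$. Choose invariant algebraic Hilbert spaces in
$\F$ with orthonormal bases $(\Phi_{rj})_j$ such that $(\Phi_{rj}^*)_j$
transforms like $(e_{rj})_j$. The minimal Stinespring dilation
$\sigma=w^*\pi'(\cdot)w$ is covariant, $w$ is equivariant, and $\pi'$ vanishes
on $\ker\pi$. The vectors $\eta_r:=\sum_j\pi'(\Phi_{rj})we_{rj}$ are invariant,
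and $we_{rj}=\pi'(\Phi_{rj}^*)\eta_r$. Hence
\begin{equation}\label{entries}
\langle e_{ri},\sigma(x)e_{sj}\rangle=
\big\langle\eta_r,\pi'\big(\Pi_\iota(\Phi_{ri}x\Phi_{sj}^*)\big)\eta_s\big\rangle .
\end{equation}
The vector $(\eta_r)$ defines a positive functional on $M_\ell(\A)$. It
vanishes on all elements with compact image under $\pi_0$, because the vacuum
is essential. Glimm's lemma \cite[Lemma 1.4.11]{BO} says that a state of a
separable concrete unital C*-algebra which vanishes on its compact elements is
a weak* limit of vector states. So our functional is a weak* limit of vector
functionals given by tuples $(\xi_r)$ in $\hs^\G$.

The maps $v:e_{rj}\mapsto\pi(\Phi_{rj}^*)\xi_r$ are equivariant, and
$v^*\pi(\cdot)v$ satisfies (\ref{entries}) with $\pi,\xi_r$ in place of
$\pi',\eta_r$. Thus $v^*\pi(x)v\to\sigma(x)$ for all $x$. In particular
$v^*v\to1$, so we may replace $v$ by the isometry $v(v^*v)^{-1/2}$.
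\end{proof}

\begin{lem}\label{kad}
The map $\sigma_v$ is onto $\End V$. For $y\in\F$ and $x\in M_k(\F)$ we have
\[
\dist(y,\N_v)\le\|\pi(y)v\|,\qquad
\dist\big(x,\,M_k(\N_v)+M_k(\N_v)^*\big)\le\|\sigma_v(x)\| .
\]
\end{lem}
\begin{proof}
Let $p:=1_k\otimes vv^*$. By Kadison's transitivity theorem, for each bounded
operator $T$ on $\hs^k$ and $\eps>0$ there is a $b\in M_k(\F)$ with
$\pi(b)p=Tp$ and $\|b\|\le\|T\|+\eps$, which is selfadjoint if $T$ is. The first
two claims follow at once.

For the third, choose $x'$ with $\pi(x')p=p\pi(x)p$ and
$\|x'\|\le\|\sigma_v(x)\|+\eps$. Then $T:=\pi(x-x')p$ satisfies $pT=0$. Applying
transitivity to the real and imaginary parts of $T$, we find $z$ with
$\pi(z^*)p=T$ and $\pi(z)p=T^*p=0$. So both $z$ and $x-x'-z^*$ lie in
$M_k(\N_v)$.
\end{proof}

The next result is an equivariant version of Kirchberg's theorem \cite{Ki2}.
Producing a face by successive approximation is an idea familiar from the
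Poulsen simplex and its noncommutative analogues (cf.~\cite{Lu}).

\begin{pro}\label{face}
For each separable approximable $\G$--operator system $\Sy$ there is a
first--class $\Cc\subset\A$ and an equivariant unital complete order
isomorphism $q\F q\to\Sy$.
\end{pro}
\begin{proof}
Let $(s_i)$ be dense in $\Sy$. Let $(x_i)$ be a sequence of square matrices
over $\F$ which contains a dense subset of every $M_k(\F)$. We construct
equivariant ucp maps $\Theta_n:\F\to\Sy$ vanishing on $\ker\pi$, and finite sets
$X_n,Y_n\subset\F$ with $\Theta_n(y^*y)=0$ for $y\in Y_n$. Start with
$\Theta_0:=\omega(\cdot)1$ and $X_0=Y_0=\emptyset$.

At stage $n\ge1$, choose equivariant ucp maps $\alpha_n:\Sy\to\End V_n$ and
$\tau_n:\End V_n\to\Sy$ such that
\[
\|\tau_n\alpha_n(s)-s\|<2^{-n}\qquad\hbox{for }
s\in\Theta_{n-1}(X_{n-1})\cup\{s_1,\dots,s_n\}.
\]
By Lemma~\ref{glimm} we can choose an equivariant isometry $v_n$ with
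$\sigma_n:=\sigma_{v_n}$ so close to $\alpha_n\Theta_{n-1}$ that, with
$\Theta_n:=\tau_n\sigma_n$,
\begin{align}
\|\Theta_n(x)-\Theta_{n-1}(x)\|&<2^{-n}&&(x\in X_{n-1}),\label{e1}\\
\|\sigma_n(x_i)\|&<\|\Theta_{n-1}(x_i)\|+2^{-n}&&(i\le n),\label{e2}\\
\|\pi(y)v_n\|=\|\sigma_n(y^*y)\|^{1/2}&<2^{-n}&&(y\in Y_{n-1}).\label{e3}
\end{align}
By Lemma~\ref{kad} and (\ref{e2}), there are matrices $y_{in},z_{in}$ over
$\N_{v_n}$ with
\begin{equation}\label{e4}
\|x_i-y_{in}-z_{in}^*\|<\|\Theta_{n-1}(x_i)\|+2^{-n}\qquad(i\le n).
\end{equation}
Let $Y_n\subset\N_{v_n}$ consist of their entries, together with one element
within $2^{-n}$ of each $y\in Y_{n-1}$. Such elements exist by Lemma~\ref{kad}
and (\ref{e3}). Let $X_n$ consist of $X_{n-1}$, the entries of $x_1,\dots,x_n$,
and elements $t_{in}$ with $\sigma_n(t_{in})=\alpha_n(s_i)$ for $i\le n$. This
completes stage $n$.

By (\ref{e1}), the $\Theta_n$ converge pointwise to an equivariant ucp map
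$\Theta$. Its range is dense, since $\|\Theta(t_{in})-s_i\|\le2^{1-n}$. The set
$\N:=\{y\in\F\mid\Theta(y^*y)=0\}$ is a proper invariant closed left ideal. Let
$q$ be its Dirac projection.

Each $y\in Y_n$ starts a Cauchy sequence $y_m\in Y_m$, $m\ge n$, whose limit is
within $2^{-n}$ of $y$. This limit lies in $\N$, because
$\Theta_m(y_m^*y_m)=0$. Hence $\|yq\|\le2^{-n}$. If $x_i\in M_k(\F)$, then
(\ref{e4}) gives
\[
\|qx_iq\|\le\|\Theta_{n-1}(x_i)\|+(1+2k^2)2^{-n}\qquad(n\ge i).
\]
Therefore $\|qxq\|\le\|\Theta(x)\|$ for all matrices $x$ over $\F$.

For the reverse inequality, represent $\Sy$ on a Hilbert space and extend
$\Theta$ normally to $\F^{**}$. It vanishes on $\N\cap\N^*$, hence on $1-q$, so
$\Theta(x)=\Theta(qxq)$. Thus $qxq\mapsto\Theta(x)$ is an equivariant unital
complete isometry. It is onto because $q\F q$ is complete.

Finally put $\Cc:=\N\cap\N^*\cap\A$. Its Dirac projection $q'\ge q$ is
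invariant. For $y\in\N$ we have $\Pi_\iota(y^*y)\in\Cc$, so
$\int q'g(y^*y)q'\,dg=0$ and hence $yq'=0$. Thus $q'=q$.
\end{proof}

\noindent STEP 3. From nuclear to exact algebras.

We embed $\B$ in a nuclear algebra, and then repeatedly change the squares of
elements outside $\B$ while hardly moving $\B$. The unitaries which do this are
found as in the bicommutant theorems of Voiculescu and Farah \cite{Vo,Fa}.

\begin{lem}\label{jump}
Let $\M$ be a separable nuclear $\G$--algebra and $\B\ni1$ an invariant
C*-subalgebra. Let $c=c^*\in\M$, let $X\subset\B$ be finite, and let $\eps>0$.
Then there are a separable nuclear $\G$--algebra $\widetilde\M$, an equivariant
unital *-monomorphism $\tilde\jmath:\B\to\widetilde\M$, and an equivariant
unital complete order embedding $\varphi:\M\to\widetilde\M$ such that
\[
\|\varphi(b)-\tilde\jmath(b)\|\le\eps\quad(b\in X),\qquad
\|\varphi(c^2)-\varphi(c)^2\|\ge\tfrac14\dist(c,\B)^2 .
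\]
\end{lem}
\begin{proof}
We may assume $\delta:=\dist(c,\B)>0$. There is a hermitian functional of norm
one which vanishes on $\B$ and takes the value $\delta$ at $c$. Its Jordan
decomposition gives states $\omega_1,\omega_2$ which agree on $\B$ and satisfy
$\omega_1(c)-\omega_2(c)=2\delta$. Let $\kappa$ be the direct sum of their GNS
representations, with cyclic vectors $\Omega_1,\Omega_2$.

The $\B$--cyclic subspaces of these vectors are orthogonal and equivalent. So
there is a unitary $e^{ih}$, with $h=h^*\in\kappa(\B)'$, which maps $\Omega_1$ to
$\Omega_2$. Let $(k_n)$ be an approximate unit of the compact operators $\K$
which is quasicentral for $\kappa(\M)$. The unitaries
$u_n:=\exp(ik_nhk_n)\in1+\K$ converge strongly to $e^{ih}$, and
$\|[u_n,\kappa(b)]\|\to0$ uniformly for $b$ in the compact set $\G X$. Also
\[
\big\langle\Omega_1,(\kappa(c)-u_n^*\kappa(c)u_n)\Omega_1\big\rangle\to2\delta .
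\]
Fix $u=u_n$ such that $\|[u,\kappa(b)]\|\le\eps$ on $\G X$ and
$\|\kappa(c)-u^*\kappa(c)u\|\ge\delta$.

The ucp map $\psi:=\frac12(\kappa+u^*\kappa(\cdot)u)$ takes values in the
separable nuclear algebra $\kappa(\M)+\K$, and
\[
\psi(c^2)-\psi(c)^2=\tfrac14\big(\kappa(c)-u^*\kappa(c)u\big)^2 .
\]
Put $\widetilde\M:=\M\oplus C(\G,\kappa(\M)+\K)$, with left translation on the
second summand. The required maps are
\[
\varphi(x):=\big(x,\;g\mapsto\psi(g^{-1}x)\big),\qquad
\tilde\jmath(b):=\big(b,\;g\mapsto\kappa(g^{-1}b)\big).\qedhere
\]
\end{proof}

\begin{pro}\label{mult}
For each separable exact $\G$--algebra $\B$ there are a separable approximable
$\G$--operator system $\Sy$ and an equivariant isometric ucp map $j:\B\to\Sy$
such that:
\begin{itemize}
\item[(i)] for $b=b^*\in\B$, the least element of $Q(j(b))$ is $j(b^2)$;
\item[(ii)] if $x=x^*\in\Sy$ and $Q(x)$ has a least element, then $x\in j(\B)$.
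\end{itemize}
\end{pro}
\begin{proof}
Regard $\B$ as a unital subalgebra of $O_2$. Put $\M_1:=C(\G,O_2)$ with left
translation, and $j_1(b)(g):=g^{-1}(b)$. Suppose that the equivariant unital
*-monomorphism $j_m:\B\to\M_m$ is constructed. Choose a selfadjoint contraction
$c_m\in\M_m$, then an element $b_m\in\B$ with
\[
\|c_m-j_m(b_m)\|\le\dist(c_m,j_m(\B))+2^{-m},
\]
and then a finite set $X_m\subset\B$ containing $b_m$ and all earlier $X_k$.
Lemma~\ref{jump}, applied to $j_m(\B)\subset\M_m$, $c_m$, $j_m(X_m)$ and
$2^{-m}$, gives $\M_{m+1}$ and $j_{m+1}$. We use $\varphi$ to regard $\M_m$ as an
operator subsystem of $\M_{m+1}$.

We make the choices so that $\bigcup X_m$ is dense in $\B$. We also fix a
countable dense set $\Delta_k$ of selfadjoint contractions in each $\M_k$ when it
is constructed. By a diagonal enumeration, we arrange that each element of
$\Delta:=\bigcup\Delta_k$ equals $c_m$ for infinitely many $m$.

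Let $\Sy$ be the completion of $\bigcup\M_m$. It is approximable by
Lemma~\ref{cpap}. Since $\|j_{m+1}(b)-j_m(b)\|\le2^{-m}$ on $X_m$, the $j_m$
converge pointwise to an equivariant isometric ucp map $j$, and
$\|j(b_m)-j_m(b_m)\|\le2^{1-m}$.

Represent $\Sy$ concretely, and write $x^2$ for the square as an operator. For
$c=c^*\in\M_m$ write $c^{[m]}$ for its square in the algebra $\M_m$. This is the
least element of $Q(c)\cap\M_m$. By construction,
\begin{equation}\label{far}
\dist(c_m,j(\B))\le2\,\big\|c_m^{[m]}-c_m^{[m+1]}\big\|^{1/2}+3\cdot2^{-m}.
\end{equation}

(i) The Schwarz inequality gives $j(b^2)\in Q(j(b))$. Let $y\in Q(j(b))$, and
choose selfadjoint $y_m\in\M_m$ converging to $y$. For $\eps>0$ and large $m$ we
have $y_m+\eps\ge j_m(b)^2$, and hence $y_m+\eps\ge j_m(b)^{[m]}=j_m(b^2)$.
Taking limits gives $y\ge j(b^2)$.

(ii) We may assume $\|x\|<1$. Let $y$ be least in $Q(x)$ and let $\eps>0$.
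Choose $c\in\Delta$ with $\|c-x\|<\eps$, so that $\|c^2-x^2\|<2\eps$. Choose a
selfadjoint $y'\in\bigcup\M_m$ with $\|y-y'\|<\eps$. Let $m$ be so large that
$c,y'\in\M_m$.

From $c^{[m]}+2\eps\ge x^2$ we get $y\le c^{[m]}+2\eps$. From $y'+3\eps\ge c^2$
we get $c^{[m]}\le y'+3\eps\le y+4\eps$. Hence
$\|c^{[m]}-c^{[m+1]}\|\le6\eps$ for all large $m$. Since $c=c_m$ infinitely
often, (\ref{far}) yields $\dist(x,j(\B))\le\eps+2\sqrt{6\eps}$. As $\eps$ is
arbitrary, $x\in j(\B)$.
\end{proof}

\noindent STEP 4. Conclusion.

{\bf (i)} Assume (a), and let $\B$ be separable and exact. Take $\Sy$ and $j$
from Proposition~\ref{mult}, and identify $\Sy$ with $q\F q$ by
Proposition~\ref{face}. By Lemma~\ref{least} we have $\rf=j(\B)$, and
$j(b^2)=j(b)^2$ in $\rf$ for selfadjoint $b$. So the multiplicative domain of
$j$ is all of $\B$, and $j$ is an isomorphism onto $\rf$. This proves (c). For
nuclear $\B$ we can take $\Sy=\B$ and $j={\rm id}$ instead, which proves (b).

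Now assume (b), and take $q\F q=\rf$ isomorphic to the system of
Theorem~\ref{known}(ii). It has an invariant pure state by
Theorem~\ref{known}(i). The states of $\rf=q\F q$ correspond affinely to the
Dirac states of $\F$, which form a face. So we obtain an invariant pure Dirac
state of $\F$. Let $(\pi,U,\hs,\Omega)$ be its GNS data, and let $\J$ be the
ideal of all $a\in\A$ with $\pi_0(a)$ compact.

The elements of $q\J q\subset\R$ act compactly on $\pi(q)\hs^\G\ne0$. As $\R$ is
unital, simple and infinite--dimensional, they vanish, so $\J q=0$. The support
of $\pi(\J)$ is central in $\pi(\A)''=U(\G)'$, hence is a sum of isotypic
projections of $U$. It is also orthogonal to $\pi(q)$. But $\pi(q)\hs$ contains
vectors of every type, obtained by applying the Hilbert spaces of $\rf$ to
$\Omega$. Hence $\pi(\J)=0$, which is (a).

{\bf (ii)} Minimality implies (a) by Theorem~\ref{known}(i). Assume (c) and
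choose $\Cc$ with $\rf=\C q$. We have $\A'\cap\F\subset\of$. If
$z\in\A'\cap\F$ and $zq=0$, then the scalar $\Pi_\iota(z^*z)\in Z(\A)$
annihilates $q$, so $z=0$. Thus $\A'\cap\F$ embeds in $\C q$.

{\bf (iii)} This follows from Theorem~\ref{known}(iii).

{\bf (iv)} Given Property B, replace $\Cc$ by $s_1\Cc s_1^*\cup\{s_2s_2^*\}$. The
new Dirac projection is $q':=s_1qs_1^*$, and $\Ad s_1$ maps $q\F q$ onto
$q'\F q'$. By Lemma~\ref{least} the $\G$--algebra $\rf$ is unchanged, and now
$s_2s_2^*\in\D$. With or without this replacement, $\Cc$ is equivalent to a
strictly positive element of the separable algebra $\D$. \qed

\subsection*{Proof of Proposition~\ref{all}}

Let $\F_0\supset\A_0$ be the system of Theorem~\ref{known}(ii). By
Theorem~\ref{range} there is a constraint set $\Cc_0\subset\A_0$ whose Dirac
projection satisfies $q_0xq_0=\omega_0(x)q_0$ for a state $\omega_0$ and all
$x\in\F_0$. Represent the given $\G$--algebra $\B$ faithfully and covariantly
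with infinite multiplicity. Put $\B_1:=\B+\K$ and $\F:=\B_1\otimes\F_0$, with
the diagonal action. This is a Hilbert system with Property B, since it
contains $\F_0$.

An element of $\A'\cap\F$ commutes with $1\otimes\A_0$. Applying slice maps shows
that it is of the form $y\otimes1$. If $(b_j)$ in $\B_1$ transforms like an
orthonormal basis $(\Phi_j)$ of $\Hh_\gamma\subset\F_0$, then
$\sum_jb_j\otimes\Phi_j^*\in\A$, so $y$ commutes with each $b_j$. Hence
$y\in Z(\B_1)=\C1$.

Take as constraints $1\otimes\Cc_0$ and all $e\otimes1$, where $e\in\K$ is an
invariant projection. Then $q$ commutes with $\B_1\otimes1$, and
$q(b\otimes x)q=\omega_0(x)(b\otimes1)q$. So $\rf=(\B_1\otimes1)q$. The kernel of
$b\mapsto(b\otimes1)q$ contains $\K$. It equals $\K$ because
$\phi\otimes\omega_0$ is a Dirac state for every state $\phi$ of $\B_1/\K$. Thus
$\rf\cong\B$. \qed

\subsection*{Proof of Theorem~\ref{qed}}

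{\bf (i)} Let $g\in\Gamma$ and $x\in\E$ satisfy $ax=xg(a)$ for all $a\in\E$. We
claim that $x$ is a scalar, and that $x=0$ if $g\ne{\rm id}$.

Choose a separable unital C*-subalgebra $\Z_0\ne\C1$ of ${\rm CCR}$ such that
$x\in\E_0:=C^*({\rm CAR},\Z_0)$. Any two unital representations of ${\rm CAR}$ and
$\Z_0$ on the same space define a representation of $\E_0$. Indeed, extend the
second to ${\rm CCR}$ on a space enlarged by an infinite--dimensional summand, and
let ${\rm CAR}$ act on that summand in any way.

First let $g={\rm id}$. Let $\pi$ be a faithful unital representation of $\E_0$
on Fock space, and write ${\rm CAR}$ as the closure of an increasing union of
algebras $M_{2^n}$. Some unitary conjugate of the Fock representation agrees
with $\pi$ on $M_{2^n}$. Together with $\pi|_{\Z_0}$ it defines an irreducible
representation $\pi_n$ of $\E_0$, and $\pi_n\to\pi$ pointwise in norm. Each
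$\pi_n(x)$ is a scalar, hence so is $x$. Thus $Z(\E)=\C1$.

For general $g$, the elements $x^*x$ and $xx^*$ are central. So if $x\ne0$, we may
assume that $x$ is unitary. Let $T$ be the second quantized unitary implementing
$g$ on Fock space. Combine the Fock representation with any faithful unital
representation $\pi_2$ of $\Z_0$ on that space. By irreducibility, $x$ is mapped
to a nonzero multiple of $T^*$, so $T$ commutes with $\pi_2(\Z_0)$. This holds
for all unitary conjugates of $\pi_2$. Since $\Z_0\ne\C1$, the operator $T$ is a
scalar, and so $g={\rm id}$. This proves the claim.

Applying the claim to Fourier coefficients over $\Gamma$ gives $\E'\cap\A=\C1$.
Now the Fourier coefficients $y_k\in\A$ of an element of $\A'\cap\F$ satisfy
$ay_k=y_k\rho_k(a)$ for all $a\in\A$. Taking $a\in\E$ shows that $y_k$ is a
scalar. Taking $a=U_t$ shows that $y_k=0$ for $k\ne0$.

{\bf (iii)} Let $\Z\cong{\rm CCR}\otimes C^*(\Gamma)$ be the subalgebra of $\A$
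generated by ${\rm CCR}$ and the implementing unitaries. The $V_f$ are central in
$\Z$, so $\Z\subset\Oo$. The algebra $\Z q$ is the quotient of $\Z$ by the
relations $U_f=\delta_{Lf}$, $f\in S$, which is
${\rm CCR}\otimes C^*(\mathbb T_d)$. We show that $\R=\Z q$.

Let $\pi$ be the universal representation of $\A$, and let $p\le q$ be a
projection in $\pi(\Z)'$. Choose a real linear functional $\mu$ on $S$ with
$\mu\circ L\ne0$. For $s\in\mathbb R$ define a representation $\pi_s$ of $\A$
which agrees with $\pi$ on ${\rm CAR}$ and on the implementing unitaries, and has
\[
\pi_s(\delta_h):=\pi(\delta_h)\big(1-p+e^{is\mu(h)}p\big).
\]
For $s\ne0$, the projection onto the common fixed vectors of the $\pi_s(V_f)$ is
$q-p$. Hence $\pi_s(o)$ commutes with $q-p$ for $o\in\Oo$. As $s\to0$ we have
$\pi_s\to\pi$ pointwise in norm, so $\pi(o)$ commutes with $p$.

By the bicommutant theorem, $oq$ lies in the weak* closure of $\Z q$. Every
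bounded functional on $q\A q$ extends to a normal functional on $q\A^{**}q$. So
the Hahn--Banach theorem gives $oq\in\Z q$.

{\bf (ii)} The $\rho_k$ fix the constraints, so $\rf$ is a Hilbert extension and
$X_{\rho_k}=\R$. It suffices to show that each $U_tq$ is central in $\R$. For then
$U_tv=v\rho_k(U_t)$ for all $t$ forces $v=0$ when $k\ne0$, and
Theorem~\ref{crit}(iv) applies.

For $L\ne0$, centrality follows from $\R=\Z q$. For $L=0$ we have $U_fq=q$, and so
$qU_faU_f^*q=qaq$, for all $f\in S$ and $a\in\A$. Choose $f_n\in S$ converging
pointwise to the constant $t$. By dominated convergence,
$\Ad U_{f_n}\to\Ad U_t$ pointwise in norm on $\A$. Hence $qU_taU_t^*q=qaq$ for
all $a\in\A$, as required. \qed

\end{document}
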